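\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\sdet}{sdet}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bl}{\boldsymbol{\lambda}}
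\newcommand{\sP}{\#\mathsf{P}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}
\title[The Kronecker Problem for $GL_n(\FF_q)$]
{Folded Crystals and the Kronecker Problem for Finite General Linear Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20C33; Secondary 05E10, 17B67.}
\keywords{Kronecker problem; finite general linear groups; Kac polynomials; crystals; partition algebras.}

\maketitle

\begin{abstract}
We give a positive rule for the multiplicity of the trivial character in a product of $k$ arbitrary irreducible characters of $GL_n(\FF_q)$, valid whenever $q\ge(kn)^C$, where $C$ is an absolute constant. The characters need not be unipotent, split or generic. The rule counts highest weight words in crystals for a Kac--Moody algebra determined by the characters, and it places the multiplicities in the class $\sP$. For such $q$, this solves the branching problem for the $\FF_q$--linear analogues of the partition algebras.
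\end{abstract}

\section{Introduction}
The partition algebras of Martin and Jones are in Schur--Weyl duality with the symmetric group $\mathfrak{S}_n$. Halverson and Ram~\cite{HR} defined Jucys--Murphy elements for these algebras, and Enyang~\cite{En} obtained the recursion and the presentation that lead to their seminormal forms. A principal application of this theory is to the Kronecker problem, since the multiplicities in tensor products of representations of $\mathfrak{S}_n$ are branching multiplicities for partition algebras~\cite{BDO}, \cite{BDE}. The problem~\cite[Problem~10]{St} asks for a rule which counts these multiplicities without signs. It is now usual to require that the objects counted have polynomial size and be recognisable in polynomial time, that is, that the multiplicities lie in $\sP$. Such rules are known when one partition is a hook~\cite{Bl}, when one partition has two rows~\cite{LP}, and for almost all triples~\cite{PS}.

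Replacing finite sets by vector spaces over $\FF_q$ replaces $\mathfrak{S}_n$ by $GL_n(\FF_q)$, and the partition algebras by Knop's algebras of linear relations~\cite{Kn}. Hausel, Letellier and Rodriguez-Villegas~\cite{HLV} showed that the multiplicity of a generic tuple of split semisimple characters of $GL_n(\FF_q)$ is a Kac polynomial. Letellier gave formulae for all generic tuples~\cite{Le1} and for unipotent characters~\cite{Le2}. Scognamiglio~\cite{Sc} treated split semisimple tuples which are not generic, and recorded the case of arbitrary tuples as an open problem~\cite[\S1.4.2]{Sc}. In general the multiplicities depend on the multiplicative relations among the parameters of the characters. For characters which are not split they may also have negative coefficients as polynomials in $q$ (Example~\ref{ex}).

This paper gives a positive rule for all tuples of irreducible characters of $GL_n(\FF_q)$, provided that $q$ exceeds a fixed power of $kn$, where $k$ is the number of factors (Theorem~\ref{main}). We do not settle the case of small $q$, or the original problem for $\mathfrak{S}_n$.

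Three of the ideas in the proof come from elsewhere. Bozec and Schiffmann~\cite{BS} read off the simple roots of a Borcherds algebra from the Weyl group symmetry of Kac polynomials; see also~\cite{DHS}. The folding of a root system by an automorphism is modelled on the orbit Lie algebras of~\cite{FSS}. The absorption of small signed terms by a large computable term is the effective subtraction of Pak and Robichaux, as used in~\cite{PS}.

In \S\ref{s2} we write the generating function for the multiplicities as a product over Frobenius orbits of roots. In \S\ref{s3} we show that this product is alternating under a folded Weyl group, and expand it in characters of crystals. These two sections hold for all $q$. In \S\ref{s4} we give a counting interpretation to the coefficients in the expansion. The rule is proved in \S\ref{s5}, and is applied to centraliser algebras in \S\ref{s6}.

\section{Characters and Kac Polynomials}\label{s2}
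Let $\Gamma\subset\mathbb{Q}/\ZZ$ be the group of elements of order prime to $q$, and let $\Gamma_m=\{\gamma\,|\,q^m\gamma=\gamma\}$. Identify $\Gamma_m$ with the character group of $\FF_{q^m}^\times$ so that the inclusions are dual to the norm maps, and write $\langle\gamma,a\rangle_m$ for the pairing. The irreducible characters $\chi^\lambda$ of $GL_n(\FF_q)$ are indexed by the functions $\lambda$ from $\Gamma$ to partitions such that
\begin{align*}
\lambda(q\gamma)=\lambda(\gamma)&&\text{and}&&\textstyle\sum_\gamma|\lambda(\gamma)|=n.
\end{align*}
We conjugate the partitions of~\cite[Chapter~IV]{Mac}, so that the trivial character has $\lambda(0)=(n)$.

Fix $k\ge3$ and such functions $\lambda^1,\ldots,\lambda^k$, and put
\begin{align*}
N=kn&&\text{and}&&g(\lambda^1,\ldots,\lambda^k)=\langle\chi^{\lambda^1}\cdots\chi^{\lambda^k},1\rangle.
\end{align*}
Elements of $\Gamma$ are given as fractions in binary. Polynomial time means polynomial in $N$ and $\log q$, and all implied constants are absolute.

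For $l=1,\ldots,k$, let $I_l=\{(\gamma,j)\,|\,1\le j\le|\lambda^l(\gamma)|\}$, totally ordered so that $(\gamma,j)$ precedes $(\gamma,j+1)$. Let $I$ be the disjoint union of the $I_l$, let $\gamma_i$ be the first entry of $i\in I$, and let $(\varepsilon_i)$ be the standard basis of $\ZZ^I$. Let $Q$ be the lattice of those $\alpha=\sum\alpha(i)\varepsilon_i$ for which $\alpha_0=\sum_{i\in I_l}\alpha(i)$ is independent of $l$. We call $\alpha_0$ the degree of $\alpha$, and define
\begin{align*}
(\alpha,\beta)=\sum_{i\in I}\alpha(i)\beta(i)-(k-2)\alpha_0\beta_0&&\text{and}&&p(\alpha)=1-\tfrac12(\alpha,\alpha).
\end{align*}
Then $Q$ is the root lattice of the star--shaped graph with $k$ legs of length $n-1$. The central simple root $e_0$ is the sum of the first $\varepsilon_i$ from each $I_l$. The other simple roots $e_v$ are the $\varepsilon_{i'}-\varepsilon_i$, where $i'$ is the successor of $i$. We write $\alpha=\sum\alpha_ve_v$, and order $Q$ by the coordinates $\alpha_v$. Let $\g$ be the Kac--Moody algebra of the graph, $W$ its Weyl group, and $r_\beta$ the reflection in a real root $\beta$. Call $\alpha>0$ \emph{fundamental} if $(\alpha,e_v)\le0$ for all $v$.

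\begin{lemma}\label{basic}
The following statements hold:
\begin{enumerate}[label=(\arabic*),ref=\arabic*]
\item If $(\alpha,\alpha)<0$, then the form is positive definite on $\alpha^\perp$.\label{basic1}
\item If $\alpha$ is fundamental, then its support is connected and contains the centre, and $\alpha_v=1$ does not hold at two adjacent vertices.\label{basic2}
\end{enumerate}
\end{lemma}
\begin{proof}
(\ref{basic1}) The form is positive definite on the hyperplane $\alpha_0=0$, so it is Lorentzian as soon as it takes a negative value.\newline
(\ref{basic2}) The $\alpha(i)$ are non-negative and weakly decreasing along each $I_l$. They are the successive differences of the $\alpha_v$ along a leg, so the $\alpha_v$ decrease strictly until they reach zero.
\end{proof}
The positive imaginary roots are therefore the $W$--conjugates of the fundamental vectors~\cite[Theorem~5.4]{Kac}. For $\beta>0$, the Kac polynomial $A_\beta(t)\in\ZZ[t]$ is zero unless $\beta$ is a root, in which case it is monic of degree $p(\beta)$. It is constant on the positive elements of a $W$--orbit~\cite{Kac2}. If $\delta_K$ is the null root of an affine subgraph $K$, then $A_{j\delta_K}(t)=t+|K|-1$ for $j\ge1$.

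It is convenient to regard the Kac polynomials as weight multiplicities. The series $\sum_{\beta>0}(A_\beta(t)-\dim\g_\beta)x^\beta$ is $W$--invariant. By induction on height, it is a locally finite $\ZZ[t]$--combination of characters of integrable irreducible $\g$--modules with fundamental lowest weights. Let $V$ be the direct sum of $\g$ and these modules, each being graded by its power of $t$, and being even or odd according to its sign. Thus $V$ is integrable, $V_\beta$ has graded superdimension $A_\beta(t)$ for $\beta>0$, and $V_\beta=\g_\beta$ for real $\beta$. The legs give an action of $\prod_lSL(I_l)$ on $V$. We extend it to $\prod_lGL(I_l)$ by letting diagonal matrices act on $V_\beta$ through $\beta$.

The characters enter through
\begin{align*}
s(\alpha)=\sum_i\alpha(i)\gamma_i\in\Gamma,&&F\varepsilon_{(\gamma,j)}=\varepsilon_{(q\gamma,j)},&&\bl=\sum_l\sum_{(\gamma,j)\in I_l}\lambda^l(\gamma)_j\,\varepsilon_{(\gamma,j)}.
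\end{align*}
Here $F\in W$, the vector $\bl$ lies in the fixed lattice $Q^F$, and $s(F\alpha)=q\,s(\alpha)$. Let $S=\prod_cSL(c)$, where $c$ runs over the cycles of $F$ on $I$. Let $\sigma\in S$ be a signed permutation matrix which induces $F$, chosen as a product of elements $n_\beta=\exp(E_\beta)\exp(-E_{-\beta})\exp(E_\beta)$ attached to roots $\beta$ of $S$. These roots are orthogonal to $Q^F$. On a cycle of length $d$ we have $\sigma^d=(-1)^{d-1}$. Let $\Phi$ act on the part of $V$ of grade $j$ as $q^j\sigma$, and, if $F^m\beta=\beta$, put
\begin{align*}
P_m(\beta;z)=\sdet(1-z\Phi^m\,|\,V_\beta).
\end{align*}
Let $\Sigma$ be the set of positive roots $\beta$ with $s(\beta)=0$. Its elements of degree zero are the $\varepsilon_{(\gamma,j')}-\varepsilon_{(\gamma,j)}$ with $j<j'$, so $F$ permutes $\Sigma$. Writing $[O]$ for the sum of an $F$--orbit $O$, and choosing any $\beta\in O$, define
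\begin{align}\label{D}
D=\prod_{O\subset\Sigma}P_{|O|}(\beta;x^{[O]})=\sum_{\alpha\in Q^F}c_\alpha x^\alpha.
\end{align}
For an orbit $\varphi\subset\Gamma$, let $y_{l,\varphi}$ be the alphabet of the monomials $y_{l,\varphi,j}=\prod_{\gamma\in\varphi}x^{\varepsilon_{(\gamma,j)}}$, where $(\gamma,j)\in I_l$. The orbits of degree zero contribute to $D$ the factor $\Delta=\prod_{l,\varphi}\prod_{j<j'}(1-y_{l,\varphi,j'}/y_{l,\varphi,j})$.

\begin{proposition}\label{product}
If $(\nu^1,\ldots,\nu^k)$ runs over the tuples of labels for all the groups $GL_m(\FF_q)$, $m\ge0$, then
\begin{align*}
Z:=\sum g(\nu^1,\ldots,\nu^k)\prod_{l,\varphi}s_{\nu^l(\varphi)}(y_{l,\varphi})=\Delta D^{-1}.
\end{align*}
In particular, the $c_\alpha$ are integers.
\end{proposition}
\begin{proof}
Write $T_m=1+F+\cdots+F^{m-1}$, and let $\tilde H_\mu(X;t)$ be the modified Hall--Littlewood function. Suppose that $h\in GL_m(\FF_q)$ has Jordan type $\mu(a)$ at an eigenvalue $a$ of degree $d(a)$ over $\FF_q$. Green's character formula~\cite[IV.4, IV.6]{Mac} states that
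\begin{align*}
\sum_\nu\chi^\nu(h)\prod_\varphi s_{\nu(\varphi)}(y_{l,\varphi})=\prod_a\tilde H_{\mu(a)}(X_{l,a};q^{d(a)}).
\end{align*}
Here $a$ runs over the Frobenius orbits of eigenvalues, and the $u$th power sum of $X_{l,a}$ is
\begin{align}\label{power}
\sum_{i\in I_l,\ F^Mi=i}(\sigma^M)_{ii}\,\langle\gamma_i,a\rangle_M\,x^{T_M\varepsilon_i},&&\text{where $M=u\,d(a)$.}
\end{align}
Let $\Omega=\sum_\mu a_\mu(t)^{-1}\prod_l\tilde H_\mu(X_l;t)$, where $a_\mu(q)$ is the order of the centraliser of a unipotent element of type $\mu$. Summing over conjugacy classes gives $Z=\prod_a\Omega(X_{1,a},\ldots,X_{k,a};q^{d(a)})$. By~\cite[Theorem~3.2.7]{HLV}, the plethystic logarithm of $\Omega$ satisfies
\begin{align*}
(t-1)\Log\Omega=\sum_{\beta_0>0}A_\beta(t)x^\beta,
\end{align*}
which is the graded supercharacter of $\prod_lGL(I_l)$ on $V_{>0}=\bigoplus_{\beta_0>0}V_\beta$.

For $a\in\FF_{q^m}^\times$, choose a diagonal matrix $\tau_a$ whose product over each cycle $c$ of $F^m$ is $\langle s(\varepsilon_c),a\rangle_m\,x^{T_m\varepsilon_c}$, where $\varepsilon_c=\sum_{i\in c}\varepsilon_i$. The trace of $(\sigma^m\tau_a)^u$ on $\CC^{I_l}$ is the sum~\eqref{power} with $M=um$. Consequently,
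\begin{align*}
\log Z=\sum_{m\ge1}\frac{1}{m(q^m-1)}\sum_{a\in\FF_{q^m}^\times}\str(\Phi^m\tau_a\,|\,V_{>0}).
\end{align*}
Only the weights with $F^m\beta=\beta$ contribute, and $\tau_a$ acts on such a $V_\beta$ by $\langle s(\beta),a\rangle_m\,x^{T_m\beta}$. Averaging over $a$ gives
\begin{align*}
\log Z=\sum_{m\ge1}\frac1m\sum_{\beta\in\Sigma,\ \beta_0>0,\ F^m\beta=\beta}\str(\Phi^m\,|\,V_\beta)\,x^{T_m\beta}=\log(\Delta D^{-1}),
\end{align*}
as required.
\end{proof}

\section{A Folded Weyl Group}\label{s3}
Let $R$ be the set of real roots in $\Sigma$. The set $\pm R$ is stable under its own reflections. By~\cite{Dy}, it is the root system of a reflection subgroup of $W$, with simple roots
\begin{align*}
\Pi=\{\beta\in R\,|\,\text{$r_\beta$ permutes $R\setminus\{\beta\}$}\}.
\end{align*}
Distinct elements of $\Pi$ have non-positive product, and every element of $R$ is a sum of elements of $\Pi$. The set $\Pi$ may be infinite and linearly dependent.

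The map $F$ permutes $\Pi$. Call an orbit $O\subset\Pi$ \emph{spherical} if its Gram matrix is positive definite. The diagram of such an orbit is a vertex--transitive forest, so it has type $A_1^d$ or $A_2^{d/2}$, where $d=|O|$. Put $b=[O]$ in the first case and $b=2[O]$ in the second, and let $B$ be the set of these vectors. For $\alpha\in Q^F$ and any $\beta\in O$, define
\begin{align*}
b^\vee(\alpha)=(\alpha,\beta)=2(\alpha,b)/(b,b)&&\text{and}&&r_b\cdot\alpha=\alpha+(1-b^\vee(\alpha))b.
\end{align*}
The longest element $w_O$ of the Weyl group of $O$ commutes with $F$, and acts on $Q^F$ by $\alpha\mapsto\alpha-b^\vee(\alpha)b$.

\begin{proposition}\label{alternating}
If $b\in B$ and $\alpha\in Q^F$, then $c_{r_b\cdot\alpha}=-c_\alpha$.
\end{proposition}
\begin{proof}
Let $\Sigma_O$ be the set of positive roots of the finite root system with basis $O$. It suffices to show that:
\begin{enumerate}[label=(\roman*),ref=\roman*]
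\item the orbits in $\Sigma\setminus\Sigma_O$ contribute a $w_O$--invariant factor to $D$,\label{alt1}
\item the orbits in $\Sigma_O$ contribute $1-x^b$.\label{alt2}
\end{enumerate}

(\ref{alt1}) The element $w_O$ permutes the orbits in $\Sigma\setminus\Sigma_O$. Lift it to an operator $\dot w$ on $V$ which is a product of elements $n_\beta$. The roots of $S$ are the roots orthogonal to $Q^F$, so $\dot w$ normalises the image of $S$. Since $w_O$ commutes with $F$, we have $\dot w\sigma\dot w^{-1}=\sigma\tau$ for some diagonal $\tau\in S$. If $\beta$ lies in an orbit $O'$, then $(\sigma\tau)^{|O'|}$ and $\sigma^{|O'|}$ differ on $V_\beta$ by the scalar $\tau^{[O']}$. This scalar is $1$, because $[O']\in Q^F$. Thus $O'$ and $w_OO'$ have the same function $P$.

(\ref{alt2}) Let $\beta\in O$, and let $\eta=\pm1$ be the scalar by which $\sigma^d$ acts on $\g_\beta$. In type $A_2^{d/2}$ the neighbour of $\beta$ is $F^{d/2}\beta$, and $\sigma^{d/2}$ multiplies $[E_\beta,\sigma^{d/2}E_\beta]$ by $-\eta$. The two orbits in $\Sigma_O$ therefore contribute $(1-\eta x^{[O]})(1+\eta x^{[O]})=1-x^b$.

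In type $A_1^d$ we must show that $\eta=1$. The vector $\beta$ has a constant value $\beta(c)$ on each cycle $c$ of $F^d$. The group $SL(c)$ fixes $\g_\beta$, since the sum of two orthogonal real roots is not a root. Hence $\eta=\prod_c\det(\sigma^d|c)^{\beta(c)}$. If $c$ lies in a cycle of $F$ of length $\ell$, and $f=\gcd(\ell,d)$, then $|c|=\ell/f$ and
\begin{align*}
\det(\sigma^d|c)=(-1)^{\ell/f-1+(\ell-1)d/f}.
\end{align*}
This is $-1$ precisely when $\ell$ and $d$ are even and have the same $2$--adic valuation. Thus $\eta=1$ if $d$ is odd. If $d$ is even, the condition says that $|c|$ is odd and $F^{d/2}c\ne c$. As $F^{d/2}$ acts on the cycles $c$ as an involution,
\begin{align*}
2=\tfrac12(\beta-F^{d/2}\beta,\beta-F^{d/2}\beta)\equiv\sum_{F^{d/2}c\ne c}|c|\,\beta(c)\pmod 2,
\end{align*}
and again $\eta=1$.
\end{proof}

The matrix $(b^\vee(b'))_{b,b'\in B}$ is a symmetrisable generalised Cartan matrix. Let $W_B$ be its Weyl group. There are finitely many $b$ of each height, so every coefficient considered below involves only a finite submatrix. Call $\alpha\in Q^F$ \emph{antidominant} if $\alpha\ge0$ and $b^\vee(\alpha)\le0$ for all $b$. For such $\alpha$, let $\cB(\alpha)$ be the crystal of the irreducible module with highest weight $(-b^\vee(\alpha))_{b\in B}$. If $\pi$ is obtained from its highest element by lowering operators $f_{b_1},\ldots,f_{b_r}$, put $\wt\pi=\alpha+b_1+\cdots+b_r$. With $\ch\cB(\alpha)=\sum_\pi x^{\wt\pi}$, the Weyl--Kac formula specialises to
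\begin{align}\label{weyl}
D_B\ch\cB(\alpha)=\sum_{w\in W_B}\sgn(w)x^{w\cdot\alpha},&&\text{where}&&D_B=\sum_{w\in W_B}\sgn(w)x^{w\cdot0}.
\end{align}
Define
\begin{align*}
\cA=\{\alpha\in\Sigma\cap Q^F\,|\,\text{$\alpha$ is imaginary and $(\alpha,\beta)\le0$ for all $\beta\in R$}\}.
\end{align*}
To \emph{straighten} a vector $\alpha$, repeatedly reflect it in the first simple root with which it has positive product. Each step lowers the height. If $u\in W$ is the product of the reflections used so far, then every positive root made negative by $u$ has positive product with $\alpha$. If $u\alpha$ is fundamental, then conversely $u$ makes every such positive real root negative.

\begin{theorem}\label{expansion}
For every $q$, we have $D=D_B\big(1+\sum_{\alpha\in\cA}c_\alpha\ch\cB(\alpha)\big)$.
\end{theorem}
\begin{proof}
The only antidominant exponent on the right hand side of~\eqref{weyl} comes from $w=1$. Thus $D-\sum c_\alpha D_B\ch\cB(\alpha)$, summed over all antidominant $\alpha$, is alternating and has no antidominant exponent. In a non-zero alternating series, an exponent of least height is antidominant. The difference is therefore zero.

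It remains to show that a non-zero antidominant $\alpha$ with $c_\alpha\ne0$ lies in $\cA$. By~\eqref{D}, $\alpha$ is a sum of elements of $\Sigma$. Lowering the imaginary summands by reflections in $\Pi$, we can write $\alpha$ as a sum of elements of $\Pi$ and of vectors having non-positive product with all of $\Pi$. Let $O\subset\Pi$ be an orbit which is not spherical. The product $([O],\beta)$ is the same for all $\beta\in O$, and it is non-positive by~\cite[Theorem~4.3]{Kac}. It is also non-positive for $\beta\in\Pi\setminus O$. Hence $(\alpha,[O])\le0$, and $(\alpha,\beta)\le0$ for $\beta\in O$ since $F\alpha=\alpha$. Together with antidominance, this gives $(\alpha,\beta)\le0$ for all $\beta\in R$.

Straightening $\alpha$ therefore keeps every element of $\Sigma$ positive, and so keeps $\alpha$ positive. The process ends at a fundamental vector, and $\alpha$ is an imaginary root.
\end{proof}

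\section{The Imaginary Coefficients}\label{s4}
Throughout this section $\alpha\in\cA$ and $\alpha\le\bl$. Let $u$ straighten $\alpha$, and conjugate $s$, $F$ and $\sigma$ by a lift of $u$. The image of $\Sigma$ is again the set of positive roots killed by $s$, and $c_\alpha$ is unchanged. When computing $c_\alpha$ we may therefore suppose that $\alpha$ is fundamental. Its coordinates are at most $n$.

In this position, $\sigma$ is a product of elements $n_\beta$, where each $\beta$ is supported on a connected set of vertices orthogonal to $\alpha$. Such a set either lies in the support of $\alpha$, or is disjoint from and not adjacent to it. In the second case $n_\beta$ acts trivially on $V_\xi$ for every non-zero $\xi$ supported on the support of $\alpha$. We may therefore omit the factors of the second kind.

\begin{proposition}\label{isotropic}
Suppose that $(\alpha,\alpha)=0$, and let $\delta$ be the least element of $\cA$ proportional to $\alpha$. Define integers $a_{j\delta}$ by
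\begin{align*}
1+\sum_{j\ge1}c_{j\delta}z^j=\prod_{j\ge1}(1-z^j)^{a_{j\delta}}.
\end{align*}
Then $a_\alpha$ is computable in polynomial time, and all the $a_{j\delta}$ are positive if $q$ exceeds an absolute constant.
\end{proposition}
\begin{proof}
The support of $\alpha$ is an affine subgraph $K$, of type $\tilde D_4$, $\tilde E_6$, $\tilde E_7$ or $\tilde E_8$, and $\delta=o\,\delta_K$, where $o$ is the order of $s(\delta_K)$. Let $\n$ be the sum of the $\g_\beta$ with $\beta\in\Sigma$ supported on $K$. The corresponding sum of the $V_\beta$ consists of $\n$ and, for each $j$, one even lowest weight vector of weight $j\delta$ and grade $1$. These vectors are fixed by $\sigma$. Thus
\begin{align*}
1+\sum_jc_{j\delta}z^j=E(z)\prod_{j\ge1}(1-qz^j),
\end{align*}
where the coefficient $E_j$ of $E(z)$ is the alternating trace of $\sigma$ on $(\bigwedge\n)_{j\delta}$.

Grade $\n$ by the coordinate at an extending vertex of $K$. Any $o$ consecutive grades have total dimension at most $248$. Comparison with $\prod_{i\ge0}(1+z^i)^{248}$ gives $|E_j|\le C_1^j$. Hence $\log E$ is bounded on a disc of absolute radius, and the exponents of the factors $1-z^j$ in $E$ are at most $C_2^j$ in absolute value. The exponent of $1-z^j$ in $\prod_i(1-qz^i)$ is at least the number of monic irreducible polynomials of degree $j$ over $\FF_q$, which is at least $q^j/2j$. This proves positivity.

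The action of $\sigma$ on $\n$ can be computed in the loop realisation of $\g_K$. We then multiply polynomially many determinants of bounded size, in at most nine variables, discarding exponents which are not $\le\alpha$. This takes polynomial time.
\end{proof}

Suppose from now on that $(\alpha,\alpha)<0$. Call $\alpha$ \emph{almost affine} if $\alpha=m\delta_K+e_\infty$, where $m\ge2$ and the vertex $\infty\notin K$ is adjacent to an extending vertex $v_0$ of $K$. Call $\alpha$ \emph{special} if, in addition, $s(\delta_K)=0$.

\begin{proposition}\label{special}
If $\alpha$ is special, then $c_\alpha=0$.
\end{proposition}
\begin{proof}
The vertices of the support which are orthogonal to $\alpha$ are those of $K\setminus\{v_0\}$, together with the isolated vertex $\infty$ if $m=2$. Since $e_\infty\in\Sigma$, we cannot have $Fe_\infty=-e_\infty$. Thus $\sigma$ acts through the finite-dimensional group with diagram $K\setminus\{v_0\}$, and its traces depend only on formal characters.

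Let $M$ be the basic $\g_K$--module with lowest weight $e_\infty$. We have
\begin{align}\label{gottsche}
\sum_{\xi\text{ supported on }K}A_{e_\infty+\xi}(t)\,x^{e_\infty+\xi}=\ch M\cdot\prod_{j\ge1}(1-tx^{j\delta_K})^{-1}.
\end{align}
Indeed, by Weyl group invariance it suffices to compare the coefficients for $\xi=j\delta_K$. By~\cite{CV} and~\cite{Ku}, the coefficients of $A_{e_\infty+j\delta_K}$, read from the top, are the even Betti numbers of the Hilbert scheme of $j$ points on the resolved Kleinian singularity. G\"ottsche's formula~\cite{Go} gives
\begin{align*}
\sum_jA_{e_\infty+j\delta_K}(t)z^j=\prod_{j\ge1}(1-z^j)^{1-|K|}(1-tz^j)^{-1},
\end{align*}
and the first factor is the string function of $M$~\cite[\S12.13]{Kac}.

Let $\n$ be as in the previous proof, and let $M^s$ be the sum of the weight spaces of $M$ killed by $s$. In the part of $D$ which is supported on $K\cup\{\infty\}$ and linear in $x^{e_\infty}$, the product in~\eqref{gottsche} cancels the factor $\prod_j(1-qx^{j\delta_K})$. Hence $-c_\alpha$ is the alternating trace of $\sigma$ on $(\bigwedge\n\otimes M^s)_\alpha$, and so also on $H_*(\n,M^s)_\alpha$.

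Since $s(\delta_K)=0$, the algebra $\n$ is the positive part of the affinisation of a reductive subalgebra of full rank. Under this affinisation the unitary module $M^s$ is a direct sum of integrable irreducible lowest weight modules. Their lowest weight vectors are killed by the negative part of the homogeneous Heisenberg algebra. By the Frenkel--Kac construction~\cite[\S14.8]{Kac}, their weights are conjugate to $e_\infty$, and so are real roots.

The centre of the reductive subalgebra contributes a Fock space, which has homology only at its lowest weight. Apply the theorem of Garland and Lepowsky~\cite{GL} to each simple factor. It shows that the weights of $H_*(\n,M^s)$ lie in the dot orbits of the lowest weights. In each such orbit, only the lowest weight has non-positive product with all the simple roots of $\n$. As $\alpha$ is fundamental and imaginary, $H_*(\n,M^s)_\alpha=0$.
\end{proof}

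For the remaining $\alpha$ we expand $c_\alpha$ in powers of $q$, with few terms near the top. Put $L=\lceil\log_2N\rceil$. Consider a finite set whose elements have polynomial size, are recognisable in polynomial time, and each have a \emph{depth} $J\in\ZZ_{\ge0}$. We call the set \emph{sparse} if exactly one element has depth $0$, and each element of depth $J\ge1$ has a name of $O(JL)$ bits. The naming is to be injective, and computable and invertible in polynomial time.

\begin{lemma}\label{cost}
Let $\beta$ be fundamental, with $(\beta,\beta)<0$ and $\beta_0\le n$. If $0<\xi<\beta$ and $\kappa(\xi)=-(\xi,\beta-\xi)$, then $\kappa(\xi)\ge1$, and, given $\beta$, the vector $\xi$ can be named by $O(\kappa(\xi)L)$ bits.
\end{lemma}
\begin{proof}
Replacing $\xi$ by $\beta-\xi$ if necessary, suppose that $\rho=\xi_0/\beta_0\le\frac12$. The vector $\xi-\rho\beta$ has degree zero, and $(\xi,\beta)\le0$. Thus all three terms in
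\begin{align*}
\kappa(\xi)=\sum_i(\xi(i)-\rho\beta(i))^2-(1-2\rho)(\xi,\beta)-\rho^2(\beta,\beta)
\end{align*}
are non-negative, and they vanish together only if $\xi=0$. At most $4\kappa(\xi)$ of the $\xi(i)$ differ from the rounded value of $\rho\beta(i)$. It suffices to record $\xi_0$ and these coordinates.
\end{proof}

\begin{lemma}\label{hua}
If $\beta$ is a positive root with $\beta_0\le n$, then
\begin{align*}
A_\beta(t)=\sum_{a\in\mathcal{L}_\beta}\epsilon(a)\,t^{p(\beta)-J(a)},
\end{align*}
where $\mathcal{L}_\beta$ is a sparse set with depths $J(a)\le p(\beta)$. The signs $\epsilon(a)$ are computable in polynomial time, and the sign in depth $0$ is $+1$.
\end{lemma}
\begin{proof}
This is clear for real and isotropic $\beta$, so we may suppose that $\beta$ is as in Lemma~\ref{cost}. Hua's formula~\cite{Hua}, written in terms of the columns of its partitions, is
\begin{align*}
\sum_{\xi>0}\frac{A_\xi(t)}{t-1}x^\xi=\Log\Bigg(\sum_{r\ge0}\ \sum_{\xi^1\ge\cdots\ge\xi^r>0}\ \prod_{c=1}^r\frac{t^{-(\xi^c,\xi^c)/2}\,x^{\xi^c}}{\prod_v\prod_{j=1}^{\xi^c_v-\xi^{c+1}_v}(1-t^{-j})}\Bigg),
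\end{align*}
where $\xi^{r+1}=0$. Expand the geometric series, and write the argument of $\Log$ as $1+\sum_oX_o$. Each $X_o$ is a monomial, indexed by a non-empty chain together with a multiset of triples $(c,v,j)$. Order these indices lexicographically. Unique factorisation into Lyndon words $w$ gives $1+\sum X_o=\prod_w(1-(-1)^{|w|}X_w)$, and hence
\begin{align*}
\Log\Big(1+\sum_oX_o\Big)=\sum_{|w|\text{ odd}}(X_w-X_{ww})-\sum_{|w|\text{ even}}X_w.
\end{align*}
Consider a word whose columns $\xi^c$ add up to $\beta$, and let $e$ be the sum of the entries $j$ of its triples. Its exponent of $t$ is
\begin{align*}
p(\beta)-1-e-\tfrac12\textstyle\sum_c\kappa(\xi^c).
\end{align*}
Let $\mathcal{L}_\beta$ consist of these words, each with a choice of one term from the factor $t-1$. The depth is $e+\frac12\sum\kappa(\xi^c)$, or one more than this. By Lemma~\ref{cost}, the word has a name of $O(JL)$ bits, and depth $0$ occurs only for the single column $\beta$ with no triples. The terms of depth greater than $p(\beta)$ sum to zero, and may be discarded.
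\end{proof}

The next lemma is stated in the original position of \S\ref{s2}, where $\sigma$ is a signed permutation matrix.
\begin{lemma}\label{tokens}
If $\beta$ is a positive root with $\beta_0\le n$ and $F^m\beta=\beta$, then
\begin{align*}
P_m(\beta;z)=\prod_{\tau}\Big(1-\zeta_\tau\big(q^{m(p(\beta)-J(\tau))}z\big)^{e_\tau}\Big)^{\epsilon_\tau},
\end{align*}
where $\tau$ runs over a sparse set with depths $J(\tau)\le p(\beta)$. Here $e_\tau\ge1$, $\epsilon_\tau=\pm1$, and $\zeta_\tau$ is a root of unity of order dividing $(2n)!$, and all three are computable in polynomial time. In depth $0$ we have $e_\tau=\epsilon_\tau=1$, and also $\zeta_\tau=1$ if $m=1$.
\end{lemma}
\begin{proof}
Let $Q_m$ be the lattice of vectors with sum zero on every cycle of $F^m$. If $\eta\in Q_m$, then $(\beta,\eta)=0$, so $p(\beta+\eta)=p(\beta)-\frac12(\eta,\eta)$. The finite-dimensional space $\bigoplus_{\eta\in Q_m}V_{\beta+\eta}$ is a module for $\prod_cGL(c)$, where $c$ runs over the cycles of $F^m$. In this group $\sigma^m$ is conjugate to an explicit diagonal matrix $\zeta$ of roots of unity. Computing the superdeterminant of $1-z\Phi^m$ in two ways gives
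\begin{align*}
\prod_{\eta\in Q_m}\ \prod_{a\in\mathcal{L}_{\beta+\eta}}\big(1-\zeta^{\beta+\eta}q^{m(p(\beta+\eta)-J(a))}z\big)^{\epsilon(a)}=P_m(\beta;z)\prod_{\eta}P_{me(\eta)}(\beta+\eta;z^{e(\eta)}).
\end{align*}
On the right, $\eta$ runs over the lexicographically least elements of the $F^m$--orbits in $Q_m\setminus\{0\}$, and $e(\eta)$ is the size of the orbit. Only roots $\beta+\eta$ contribute.

Solve for $P_m(\beta;z)$ and iterate. The process stops because $p$ decreases. Each resulting factor is indexed by non-zero vectors $\eta_1,\ldots,\eta_r$, a further vector $\eta$ and an element $a$, and it has depth
\begin{align*}
J(a)+\tfrac12(\eta,\eta)+\tfrac12\textstyle\sum_i(\eta_i,\eta_i).
\end{align*}
A vector of degree zero and norm $2j$ has at most $2j$ non-zero coordinates in the basis $(\varepsilon_i)$, so the index set is sparse. In depth $0$ the root of unity is $\zeta^\beta=\prod_c\det(\sigma^m|c)^{\beta(c)}$, which is $1$ if $m=1$.
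\end{proof}

We return to a fundamental $\alpha$, and write $h(\beta)=-(\alpha,\beta)$ and $H=h(\alpha)=2p(\alpha)-2$. Thus $h\ge0$ on positive vectors.
\begin{lemma}\label{defect}
Suppose that $\alpha$ is not special. Let $\beta_1,\ldots,\beta_r\in\Sigma$ be a list, other than the one-term list $(\alpha)$, such that $h_i=h(\beta_i)\ge1$, $\sum h_i=H$ and $\sum\beta_i\le\alpha$. If $J_0=p(\alpha)-\sum p(\beta_i)$, then:
\begin{enumerate}[label=(\arabic*),ref=\arabic*]
\item $J_0\ge1$,\label{def1}
\item $r=O(J_0)$,\label{def2}
\item the list can be named by $O(J_0L)$ bits.\label{def3}
\end{enumerate}
\end{lemma}
\begin{proof}
(\ref{def1}) Adding simple roots to the list gives a decomposition of $\alpha$ into at least two positive roots, with the same value of $\sum p$. By~\cite[Theorem~8.1]{CB}, with parameter $0$, every such decomposition of a fundamental vector has $\sum p<p(\alpha)$, except possibly in three cases:
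\begin{enumerate}[label=(\roman*)]
\item $\alpha$ is isotropic;
\item the support is cut by an edge with coordinate $1$ at both ends;
\item the support is cut by an edge joining a vertex with coordinate $1$ to an extending vertex of an affine graph $K$, on which $\alpha$ is $m\delta_K$ with $m\ge2$.
\end{enumerate}
By Lemma~\ref{basic}, it remains to treat an almost affine $\alpha=m\delta_K+e_\infty$ with $s(\delta_K)\ne0$. Here $p(\alpha)=m=\alpha_{v_0}$. An element $\beta$ of $\Sigma$ supported on $K$ is real or is $j\delta_K$ with $j\ge2$. Thus $p(\beta)\le\beta_{v_0}$, with equality only if both are zero. For $\xi$ supported on $K$, we have $p(e_\infty+\xi)=\xi_{v_0}-\frac12(\xi,\xi)\le\xi_{v_0}$, with equality only if $\xi$ is a multiple of $\delta_K$. Hence $\sum p(\beta_i)\ge m$ forces one of the $\beta_i$ to be $\alpha$.

(\ref{def2}) Since $r\le H$, we may suppose that $H>8$. By Lemma~\ref{basic}, the component of an imaginary root $\beta$ orthogonal to $\alpha$ has norm between $0$ and $h(\beta)^2/H$. Hence positive imaginary roots satisfy
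\begin{align}\label{lorentz}
p(\beta)\le1+h(\beta)^2/2H&&\text{and}&&-2h(\beta)h(\beta')/H\le(\beta,\beta')\le0.
\end{align}
Call a positive imaginary root \emph{small} if $h(\beta)\le2$. We claim that each small $\beta_i$ has $h_i=2$ and $p(\beta_i)=1$, and that these $h_i$ add up to at most $H/2+4$.

By~\eqref{lorentz}, small roots are isotropic and mutually orthogonal, and hence proportional. The fundamental conjugate of a small root is small. Thus, if small roots exist, they are multiples of a single $\delta_K$. Let $j$ run over the vertices in the support of $\alpha$ which lie outside $K$ and have a neighbour $v(j)\in K$. Then
\begin{align*}
h(\delta_K)=\textstyle\sum_j\alpha_j(\delta_K)_{v(j)}\le2.
\end{align*}
Suppose that $h(\delta_K)=1$. There is then one such $j$, with $\alpha_j=1$ and $v(j)$ extending, and $\alpha'=\alpha-e_j$ is supported on $K$ by Lemma~\ref{basic}. Exactly one vertex $v'$ of $K$ has $h(e_{v'})\ne0$; it is extending and $h(e_{v'})=1$. If $v'\ne v(j)$, then $-\alpha'$ would give a minuscule weight in the root lattice of $K\setminus\{v(j)\}$, which is impossible. So $v'=v(j)$, the vector $\alpha'$ is a multiple of $\delta_K$, and $\alpha$ is almost affine. Since $\alpha$ is not special, $\delta_K\notin\Sigma$. In every case, therefore, the small $\beta_i$ have $h_i=2$.

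Let $m$ be maximal with $m\delta_K\le\alpha$. Then $h(e_j)\ge m(\delta_K)_{v(j)}-4$, and
\begin{align*}
H\ge m\,h(\delta_K)+\textstyle\sum_j\alpha_jh(e_j)\ge2m\,h(\delta_K)-8.
\end{align*}
The small $\beta_i$ add up to at most $m\delta_K$, which proves the claim.

Now write $J_0=1+\sum_i(h_i/2-p(\beta_i))$. A small $\beta_i$ contributes $0$. By~\eqref{lorentz}, a real $\beta_i$, or an imaginary $\beta_i$ with $3\le h_i\le H/4$, contributes at least $h_i/24$. There are at most three other terms, and each contributes at least $(H-h_i)/8-1$. If there is such a term, then $J_0\ge(r-1)/8-2$. If there is none, then $J_0\ge(H/2-4)/24\ge(r-8)/48$. With~(\ref{def1}), this proves~(\ref{def2}).

(\ref{def3}) With $\kappa$ taken relative to $\alpha$, we have $\sum\kappa(\beta_i)=\sum(h_i+2-2p(\beta_i))=2(J_0+r-1)$. Apply~(\ref{def2}) and Lemma~\ref{cost}.
\end{proof}

\begin{proposition}\label{hyperbolic}
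There is an absolute constant $C$ with the following property. If $q\ge N^C$ and $(\alpha,\alpha)<0$, then $a_\alpha=-c_\alpha$ is the cardinality of a set $\mathcal{C}_\alpha$ whose elements have polynomial size and are recognisable in polynomial time.
\end{proposition}
\begin{proof}
If $\alpha$ is special, take $\mathcal{C}_\alpha=\emptyset$. Suppose that it is not, and write $p=p(\alpha)$.

The roots $\beta\in\Sigma$ with $h(\beta)=0$ are the positive roots of a finite root system, with basis $\Pi\cap\alpha^\perp$, and they can be listed in polynomial time. Let $D^\perp$ be their contribution to $D$. By the proof of Proposition~\ref{alternating}, $D^\perp$ is alternating for the $b\in B$ orthogonal to $\alpha$. By positive definiteness, its only exponent which is antidominant for these $b$ is $0$. Thus each coefficient of $D^\perp$ is $0$ or $\pm1$, and is found in polynomial time by lowering the exponent with the maps $r_b\cdot{}$.

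Factor the contribution of every other orbit by Lemma~\ref{tokens}, using the least element of the orbit, and expand the product. A term is a multiset of pairs $(O,\tau)$, in which a pair with $\epsilon_\tau=1$ occurs at most once. Replacing each pair by $e_\tau$ copies of the roots in $O$ gives a list $\beta_1,\ldots,\beta_r$. The term contributes to $c_\alpha$ only if $\sum\beta_i\le\alpha$ and $\sum h(\beta_i)=H$. Its contribution is then the product of a root of unity, a coefficient of $D^\perp$, and $q^{p-J}$, where
\begin{align*}
J=p-\sum_ip(\beta_i)+\sum_{(O,\tau)}|O|\,e_\tau J(\tau)\le p.
\end{align*}
By Lemmas~\ref{tokens} and~\ref{defect}, these terms form a sparse set with depth $J$, and the term of depth $0$ contributes $-q^p$. Pad the names in depth $J$ to exactly $cJL$ bits, where $c$ is an absolute constant. Then
\begin{align*}
a_\alpha=q^p+\sum_{J=1}^pq^{p-J}\sum_{w\in\{0,1\}^{cJL}}\omega(J,w),
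\end{align*}
where $\omega(J,w)$ is zero or a root of unity of order dividing $(2n)!$, and is computable in polynomial time.

For a prime $\ell$, define a $\ZZ$--linear map to $\ZZ$ from the ring generated by the $\ell$--power roots of unity, by sending $1$ to $1$, $e^{2\pi i/\ell}$ to $-1$, and the other roots to $0$. This is well defined, because the linear relations are generated by the sums over cosets of the group of $\ell$th roots. The tensor product of these maps over the primes $\ell\le2n$ is a linear map $\theta$ which fixes $1$ and takes each $\omega(J,w)$ to $0$ or $\pm1$. Since $a_\alpha\in\ZZ$, applying $\theta$ gives
\begin{align}\label{colours}
a_\alpha=\Big(q^p-\sum_{J=1}^p2^{cJL}q^{p-J}\Big)+\sum_{J,w}\big(1+\theta(\omega(J,w))\big)q^{p-J}.
\end{align}
Choose $C$ so that $N^C\ge2^{cL+1}$. Every summand in~\eqref{colours} is then a non-negative integer which is computable in polynomial time. Let $\mathcal{C}_\alpha$ consist of the pairs formed by the index of a summand and a positive integer not exceeding that summand.
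\end{proof}

\section{A Positive Rule}\label{s5}
Enlarge $C$ so that Proposition~\ref{isotropic} also applies, and suppose that $q\ge N^C$. For isotropic $\alpha$, put $\mathcal{C}_\alpha=\{1,\ldots,a_\alpha\}$. A \emph{letter} is a triple
\begin{align*}
(\alpha,c,\pi),&&\text{where $\alpha\in\cA$, $\alpha\le\bl$, $c\in\mathcal{C}_\alpha$ and $\pi\in\cB(\alpha)$.}
\end{align*}
The Cartan component of a tensor product of highest weight crystals is the component containing the product of the highest elements. We say that $(\alpha,c,\pi)$ is \emph{linked} to $(\alpha',c',\pi')$ if:
\begin{enumerate}[label=(\roman*)]
\item $\alpha$ and $\alpha'$ are isotropic and proportional,
\item either $\alpha<\alpha'$, or $\alpha=\alpha'$ and $c<c'$, and
\item $\pi\otimes\pi'$ lies in the Cartan component.
\end{enumerate}
Let $B_0$ be the set of elements of $B$ of degree zero. These are the exponents of the monomials $y_{l,\varphi,j+1}/y_{l,\varphi,j}$. Let $\cB_\circ$ be the crystal whose highest weight is $0$ on $B_0$ and $n$ on $B\setminus B_0$, and let its highest element have $\wt=0$.

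A \emph{word} is an element $\pi_0\in\cB_\circ$ followed by a possibly empty sequence of letters $(\alpha_i,c_i,\pi_i)$, none of which is linked to the next. Its weight is $\sum_{i\ge0}\wt\pi_i$. The word is \emph{highest} if $\pi_0\otimes\pi_1\otimes\cdots$ is killed by the raising operators for all $b\in B_0$.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for $q\ge(kn)^C$ and all irreducible characters $\chi^{\lambda^1},\ldots,\chi^{\lambda^k}$ of $GL_n(\FF_q)$, the following statements hold:
\begin{enumerate}[label=(\arabic*),ref=\arabic*]
\item $g(\lambda^1,\ldots,\lambda^k)$ is the number of highest words of weight $\bl$.\label{main1}
\item These words have unique descriptions which can be verified in time polynomial in $k$, $n$ and $\log q$.\label{main2}
\end{enumerate}
Consequently, a single function in $\sP$ gives all these multiplicities.
\end{theorem}
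\begin{proof}
(\ref{main1}) By the bialternant formula, $g(\lambda^1,\ldots,\lambda^k)$ is the coefficient of $x^{\bl}$ in $\Delta Z$. We may therefore discard all monomials whose exponent is not $\le\bl$.

Let $\delta$ be isotropic and $\pi_i\in\cB(j_i\delta)$. Then $\pi_1\otimes\cdots\otimes\pi_r$ lies in the Cartan component if and only if each $\pi_i\otimes\pi_{i+1}$ does. Indeed, in the model by Lakshmibai--Seshadri paths~\cite{Li}, both conditions say that the final direction of each path is at least the initial direction of the next in the Bruhat order.

Call a sequence of letters a chain if each is linked to the next. A chain of length at least two consists of a strictly increasing sequence of pairs $(j_i\delta,c_i)$ and an element of $\cB(\sum j_i\delta)$. The definitions of the $a_\alpha$ and Theorem~\ref{expansion} now give
\begin{align*}
\sum_{\text{chains}}(-1)^{\text{length}}x^{\wt}=1+\sum_{\alpha\in\cA}c_\alpha\ch\cB(\alpha)=DD_B^{-1}.
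\end{align*}
The inverse of the left hand side is the generating function for sequences with no consecutive linked pair. To see this, multiply the two series and cancel terms in pairs by moving the cut between the two factors by one place; this is the argument of~\cite{CSV}.

In the Weyl--Kac numerator of $\cB_\circ$, the subgroup generated by $B_0$ contributes $\Delta$, and every other term has degree greater than $n$. Thus $\ch\cB_\circ=\Delta D_B^{-1}$ in our range. By Proposition~\ref{product}, $Z$ agrees in this range with the generating function for words.

The crystal operators preserve the component containing each $\pi_i\otimes\pi_{i+1}$, so they act on words. For the operators in $B_0$, the components are crystals of irreducible modules for a product of general linear groups, with Weyl denominator $\Delta$. Multiplying by $\Delta$ and taking the coefficient of $x^{\bl}$ therefore counts the highest words of weight $\bl$.

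(\ref{main2}) A word of weight $\bl$ has at most $n$ letters, and involves at most $N^2$ lowering operators. Describe each $\pi_i$ by the sequence of $b$ obtained by raising it to the highest element, always using the least $b$ which acts. Describe each $b$ by the least root $\beta$ in its orbit.

Although $B$ and $\cA$ may have exponentially many elements below $\bl$, membership can be tested quickly. Straightening decides whether $\beta$ is a positive real root. It also gives an expression for $r_\beta$ of length at most twice the height of $\beta$, from which we list the positive roots that $r_\beta$ makes negative. Then $\beta\in\Pi$ precisely when $\beta$ is the only root in this list killed by $s$. The orbit of $\beta$ must have at most $N^2$ elements, and its type is read from its Gram matrix. Similarly, a vector $\alpha\in Q^F$ with $s(\alpha)=0$ lies in $\cA$ precisely when straightening ends at a fundamental vector and makes no element of $R$ negative. Membership of $\mathcal{C}_\alpha$ is tested by Propositions~\ref{isotropic} and~\ref{hyperbolic}.

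A raising operator can act only if its index $b$ occurs in the description. All the remaining tests therefore take place for a Cartan matrix of size at most $N^2$. Use the embedding of a highest weight crystal into a periodic tensor product of elementary crystals~\cite{Na}. An element reached by $r$ lowering operators occupies at most $r$ periods, so the operators are computable in polynomial time. This suffices to check that the descriptions are the canonical ones, that no letter is linked to the next, and that the word is highest.
\end{proof}

\begin{example}\label{ex}
Let $n=2$ and $k=4$, so that the graph has type $\tilde D_4$, with null root $\delta$.

For four Steinberg characters we have $s=0$, $F=1$, $\bl=\delta$ and $a_\delta=q$. There are $q$ highest words with one letter, and one with no letter. The multiplicity is $q+1$.

For four cuspidal characters we again have $\bl=\delta$, and $F$ is the product of the reflections at the four leaves. Suppose that $s(\delta)=0$ and that $s$ kills no smaller positive root. Then $\sigma$ acts as $-1$ on the four-dimensional space $\g_\delta$, so $a_\delta=q-4$. Every word of weight $\delta$ has one letter, and the multiplicity is $q-4$. The character table gives the same value,
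\begin{align*}
\frac{(q-1)^3+(q+1)}{q(q+1)}-\frac{8}{q+1}=q-4,
\end{align*}
where the second term is the contribution of the elliptic classes.
\end{example}

\section{Schur--Weyl Duality}\label{s6}
Let $M=\CC[\FF_q^n]$ be the permutation module of $GL_n(\FF_q)$ on vectors, and put $\mathcal{P}_r=\End_{GL_n(\FF_q)}(M^{\otimes r})$. This algebra is spanned by the linear relations on $\FF_q^r$, in the same way as the centraliser for $\mathfrak{S}_n$ is spanned by set partitions~\cite{Kn}. If $S^\lambda$ affords $\chi^\lambda$, the irreducible $\mathcal{P}_r$--modules are the non-zero spaces $\mathcal{P}_r^\lambda=\Hom_{GL_n(\FF_q)}(S^\lambda,M^{\otimes r})$. Write $\nu^*(\gamma)=\nu(-\gamma)$, so that $\chi^{\nu^*}$ is the dual of $\chi^\nu$.

\begin{theorem}
If $q\ge(3n)^C$, and $\mathcal{P}_r^\lambda$ and $\mathcal{P}_{r'}^\mu$ are non-zero, then the multiplicity of $\mathcal{P}_r^\lambda\otimes\mathcal{P}_{r'}^\mu$ in the restriction of $\mathcal{P}_{r+r'}^\nu$ to $\mathcal{P}_r\otimes\mathcal{P}_{r'}$ is the number of highest words of weight $\bl$ for the triple $(\lambda,\mu,\nu^*)$.
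\end{theorem}
\begin{proof}
Decomposing both factors in $M^{\otimes(r+r')}=M^{\otimes r}\otimes M^{\otimes r'}$ gives
\begin{align*}
\mathcal{P}_{r+r'}^\nu\cong\bigoplus_{\lambda,\mu}\Hom_{GL_n(\FF_q)}(S^\nu,S^\lambda\otimes S^\mu)\otimes\mathcal{P}_r^\lambda\otimes\mathcal{P}_{r'}^\mu.
\end{align*}
The multiplicity is therefore $g(\lambda,\mu,\nu^*)$, and Theorem~\ref{main} applies.
\end{proof}

\begin{remark}
The bound on $q$ is used only to obtain the sets $\mathcal{C}_\alpha$. Removing it would require a counting interpretation of the integers $a_\alpha$ for small $q$, which we have not found. The argument does not transfer to $\mathfrak{S}_n$, because we know no analogue of Proposition~\ref{alternating} for the generating function of the ordinary Kronecker coefficients.
\end{remark}

\end{document}
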